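# Exact response functions after a quench of the quantum Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary conformal field theory predicts the response after a critical quench only for idealized initial states. We determine the decay exponent and the ratio of the order-parameter response $R$ and correlation $C_+$ for actual quenches of the transverse-field Ising chain. The quench may have any depth and may end at the critical point or stay in the ordered phase. We prove the two-time exponent proposed by Essler, Evangelisti and Fagotti, and extend it to the critical point and, in the ordered phase, to any even number of times. Inside the light cone, $R/C_+$ tends to the tangent of a dilogarithm of the mode occupations, independently of the macroscopic waiting time. At criticality the conformal value $\tan(\pi/8)$ is exact at fixed distance for every initial field, and fails on every other ray.

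## I. Introduction

Experiments with cold atoms can follow the unitary evolution of an extended system after a sudden change of its Hamiltonian [1]. After such a quench the fluctuation-dissipation theorem no longer fixes the linear response in terms of correlations, and the two must be computed separately.

For quenches to a critical point, Calabrese and Cardy [2] replaced the initial state by a conformal boundary state at an imaginary-time distance $\tau_0$. Marcuzzi and Gambassi [3] showed how to extract response functions from the resulting slab. Let the Ising order parameter be perturbed at time $s$ and measured at time $t$, a distance $r$ away. Deep inside the light cone their formula gives $R\propto e^{-\pi(t-s)/16\tau_0}$ and $R/C_+=\tan(\pi/8)$, whatever $r$ is. The boundary state, however, thermalizes, whereas the Ising chain does not. The comparison with lattice data in Ref. [3] was confined to the stationary regime and involved fitting $\tau_0$.

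On the lattice, the equal-time exponents were computed by Calabrese, Essler and Fagotti [4]. Essler, Evangelisti and Fagotti [5] proposed a two-time formula in the ordered phase by matching a low-density expansion to those results. It agrees with the semiclassical picture [6], but it is real and so says nothing about $R$. Later work gave the exponent in stationary states [7] and Fredholm representations out of equilibrium [8]. For critical quenches, Foini, Cugliandolo and Gambassi [9] found numerically that the stationary ratio $R/C_+$ does not depend on the initial field. Riemann–Hilbert methods give finer asymptotics of dynamical correlations in stationary states [10,11]. Quasiparticle and hydrodynamic arguments reach non-stationary quantities [12], but address the extensive part of their logarithm. The response depends on the phase of the correlator, which is a term of order one.

Here we obtain both the exponent, Eqs. (15) and (16), and the phase, Eq. (17). We do not assume stationarity, low density or a boundary state. The main tool is an energy identity which confines possible zero modes of the relevant Fredholm determinant to the operator insertions, where a method of images controls them. As applications, we discuss the critical chain and the ordered phase.

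## II. Mapping to a determinant

Consider the infinite chain

$$H(\Gamma)=-\sum_j\left(\sigma^x_j\sigma^x_{j+1}+\Gamma\sigma^z_j\right),$$

prepared in a ground state of $H(\Gamma_0)$ and evolved with $H(\Gamma)$, where $\Gamma_0\ne\Gamma$. We treat the *ordered* case $0\le\Gamma_0<1$, $0<\Gamma<1$ and the *critical* case $\Gamma=1$, $\Gamma_0\ge0$. The mode energies and occupations $n_k$ are given by

$$\epsilon_k=2\sqrt{1+\Gamma^2-2\Gamma\cos k},\qquad f_k=1-2n_k=\frac{4[1+\Gamma\Gamma_0-(\Gamma+\Gamma_0)\cos k]}{\epsilon_k\epsilon^0_k},\tag{1}$$

where $\epsilon_k^0$ refers to $\Gamma_0$. The velocity $v_k=\epsilon_k'$ has supremum $2\Gamma$. For $r\ge0$ and $t\ge s$ we set, with the normalization of Ref. [3],

$$G=\langle\sigma^x_r(t)\sigma^x_0(s)\rangle,\qquad C_+=2\,\mathrm{Re}\,G,\qquad R=-2\,\mathrm{Im}\,G.\tag{2}$$

We also consider $G_N=\langle\sigma^x_{x_N}(t_N)\cdots\sigma^x_{x_1}(t_1)\rangle$ with $N$ even and the times in any order. For $G$, point 1 is $(0,s)$ and point 2 is $(r,t)$. In the *ballistic limit*, $L\to\infty$ and the points $(x_j,t_j)/L$ converge to distinct points with positive times. Constants $C$ do not depend on $L$.

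In terms of the Jordan–Wigner Majorana fermions $\gamma_{2j-1},\gamma_{2j}$,

$$H=\tfrac14\sum_{mn}\gamma_mh_{mn}\gamma_n,\qquad h_{n,n+1}=-h_{n+1,n}=2iJ_n,$$

with $J_n=1$ for even $n$ and $J_n=\Gamma$ for odd $n$. Let $T=e^{-ik}$ be the shift by two sites on $\ell^2(\mathbb Z)$. An operator commuting with $T$ is a $2\times2$ matrix function of $k$, which we call a *symbol*. The symbol $h$ has eigenvalues $\pm\epsilon_k$. The velocity $u$ is the symbol equal to $\pm v_k$ on the corresponding eigenvectors.

The initial state is Gaussian, with $\langle\gamma_m\gamma_n\rangle=(1+\Lambda)_{mn}$ and

$$\Lambda=\mathrm{sgn}\,h_0=\Lambda_d+\Lambda_p,\qquad \Lambda_d=(f_k/\epsilon_k)\,h.\tag{3}$$

The coefficient $f_k/\epsilon_k$ is smooth and strictly positive. At criticality it equals $(1+\Gamma_0)/2\epsilon^0_k$. The part $\Lambda_p$ anticommutes with $h$ and describes the pairs created by the quench.

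Let $P$ project on the sites $n\ge0$, and set $P^\perp=1-P$ and $S=P-P^\perp$. Conjugation by $\sigma^x_{x_j}(t_j)$ acts on the fermions as $-S_j$, where

$$U_j=e^{iht_j}T^{x_j},\qquad S_j=U_jSU_j^\dagger,\qquad P_j=U_jPU_j^\dagger .$$

The $U_j$ are real orthogonal. Define

$$D=\tfrac12(1-S_N\cdots S_1),\qquad A=1+(\Lambda-1)D.$$

Since $[h,S]$ and $[T,S]$ have finite rank, the trace norm obeys $\|D\|_1\le CL$. We have

$$|G_N|^2=|\det A|,\qquad G^2=(-1)^r\det A.\tag{4}$$

On a finite chain this is the standard identity $(\mathrm{Tr}\prod_ie^{\gamma X_i\gamma/4})^2=\det(1+\prod_ie^{X_i})$ for antisymmetric $X_i$ [13], combined with $\sigma^x_j\sigma^x_{j+1}=-ie^{\pi\gamma_{2j}\gamma_{2j+1}/2}$. It passes to the infinite chain because $D$ converges in trace norm. If all times are shifted to infinity, $\Lambda_p$ drops out by the Riemann–Lebesgue lemma. The *stationary state* is therefore $\Lambda=\Lambda_d$.

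Changes of the state are governed by

$$\mathcal G=DA^{-1}=[1+D(\Lambda-1)]^{-1}D,\qquad \frac{\det A|_{\Lambda+B}}{\det A|_\Lambda}=\det(1+B\mathcal G).\tag{5}$$

We call a covariance with $\|\Lambda\|\le1$ *admissible* if it is obtained from Eq. (3) by multiplying $\Lambda_d$ by a positive function and $\Lambda_p$ by a function with values in $[0,1]$, both smooth and even in $k$. At criticality we also require $\Lambda_p=0$ near $k=0$. Appendix A shows that

$$\text{removing the pairs with }|u|\ge u_0>\lim\frac r{t+s}\text{ multiplies }G^2\text{ by }1+O(L^{-\infty}),\tag{6}$$

when the removal is done with a smooth cutoff. It is thus enough to study admissible states.

## III. Method of images

To solve $A\xi_0=y$, set

$$\xi_j=S_j\xi_{j-1},\qquad \alpha=\tfrac12(\xi_0-\xi_N)=D\xi_0,\qquad \beta=\tfrac12(\xi_0+\xi_N).$$

The equation becomes $\beta+\Lambda\alpha=y$. Write $\xi_{j-1}=a_j+b_j$ and $\xi_j=a_j-b_j$, with $a_j\in\mathrm{ran}P_j$ and $b_j\in\ker P_j$. By *frame $j$* we mean that $U_j^\dagger$ has been applied, and $a_j(0)$, $b_j(-1)$ denote components in that frame.

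We have $4\,\mathrm{Re}\langle h\alpha,\beta\rangle=\langle\xi_0,h\xi_0\rangle-\langle\xi_N,h\xi_N\rangle$, which telescopes to $4\sum_j\mathrm{Re}\langle a_j,hb_j\rangle$. Since $h\Lambda_p$ is anti-Hermitian,

$$\langle\alpha,h\Lambda_d\,\alpha\rangle=\mathrm{Re}\langle h\alpha,y\rangle-2\Gamma\sum_j\mathrm{Im}\big[\overline{a_j(0)}\,b_j(-1)\big].\tag{7}$$

The left side is at least $\|h\alpha\|^2/C$. A zero mode of $A$ must therefore be visible at one of the insertions.

We now find the limit of the equation near an insertion. Let $U=e^{iht}T^x$, and let $(x,t)/L$ converge to a point other than the limit of $(x_i,t_i)/L$. Then, strongly,

$$U^\dagger S_iU\to\chi_i=\mathrm{sgn}\lim\frac{x-x_i-u(t-t_i)}L.\tag{8}$$

This follows by non-stationary phase on smooth wave packets that avoid the zeros of the argument, and such packets are dense.

The pairs couple frame $j$ only to its image at $(x_j,-t_j)$, because $U_j^\dagger\Lambda_p=\Lambda_p(e^{-iht_j}T^{x_j})^\dagger$. Take a bounded sequence of solutions with $y=U_jy_1+\Lambda U_jy_2+o(1)$, where $y_{1,2}$ are fixed. Along a subsequence, let $\alpha,\beta,a,b$ be the weak limits in frame $j$, and $\alpha',\beta'$ those in the image frame. They satisfy

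$$\beta-y_1+\Lambda_d(\alpha-y_2)+\Lambda_p\alpha'=0,\qquad \beta'+\Lambda_d\alpha'+\Lambda_p(\alpha-y_2)=0.$$

In the image frame, Eq. (8) shows that $D$ tends to a projector $\Pi$ which is a symbol commuting with $h$. Hence $\alpha'=\Pi\alpha'$ and $\Pi\beta'=0$. Eliminating $\alpha'$ gives

$$\beta-y_1+\tilde\Lambda(\alpha-y_2)=0,\qquad \tilde\Lambda=\Lambda_d+\Lambda_d^{-1}\Lambda_p\Pi\Lambda_p.\tag{9}$$

The symbol $\tilde\Lambda$ commutes with $h$ and has the same sign.

In frame $j$, let $\chi=\prod_{i\ne j}\chi_i$. Up to the common sign $\prod_{i<j}\chi_i$, the pair $(\alpha,\beta)$ equals $(a,b)$ where $\chi=-1$ and $(b,a)$ where $\chi=1$. For $y_1=y_2=0$ we obtain

$$b=-Fa,\qquad F=\tilde\Lambda^{-\chi}.\tag{10}$$

Here $F$ is Hermitian and antisymmetric, and $hF>0$.

In the ordered case the Toeplitz operator $\hat F=PFP$ is invertible on $\mathrm{ran}P$. Indeed, $hF\ge1/C$, and $P^\perp ha$ depends only on $a(0)$. Evaluating $\langle ha,Fa\rangle$ gives $\|a\|\le C(\|\hat Fa\|+|a(0)|)$, so $\hat F$ is Fredholm with a kernel of dimension at most one.

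The parity of the kernel dimension of an antisymmetric Fredholm operator is a homotopy invariant [14]. This holds because a Schur complement reduces a small perturbation to an antisymmetric matrix, which has even rank. The path $(1-\lambda)F+\lambda h$ preserves the inequality above and ends at $PhP$. The only candidate zero mode of $PhP$ is $a(2m)=\Gamma^{-m}$, which is not normalizable. Thus $\hat F$ has no kernel.

It follows, as in the method of limit operators [15], that $\|A^{-1}\|\le C$ for large $L$. Otherwise there would be unit vectors $\xi_0$ with $y\to0$. Their limits would vanish in every frame $j$, so Eq. (7) would give $\alpha\to0$, and then $\beta\to0$. This is a contradiction.

For $N=2$, define the matrix $W$ by $U_2^\dagger\xi_2=(1+W)\eta$ when $y=(1-\Lambda)U_2\eta$. Let $\ell$ be $h$ times a smooth, real, even function of $k$, and let $\ell_\pm(k)$ be its eigenvalues. We shall use three properties.

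1. For large $L$, $\|A^{-1}\|\le CL^2$ and $\|h\mathcal Gh\|\le C$.
2. The entries $(m,n)$ of $W$ and $U_2^\dagger\mathcal GU_2$ are bounded by $C(1+|m|)(1+|n|)$ and converge.
3. Inside the light cone, with $F$ taken in frame 2,

$$\mathrm{Tr}\,W(P\ell P^\perp+P^\perp\ell P)\to\Omega=-i\int_{-\pi}^{\pi}\frac{dk}{2\pi}\sum_\pm\ell_\pm'\ln|F_\pm|.\tag{11}$$

The proofs allow $\Lambda$ to converge within a compact admissible family, and $U_2$ to be multiplied by $e^{i\zeta\ell}$ with $\zeta$ real and convergent. The statements are therefore locally uniform in these parameters. The critical case is proved in Appendix B.

In the ordered case, properties 1 and 2 follow from the bound on $A^{-1}$ and the uniqueness of the limit. For property 3, Eq. (9) reads

$$b+\eta=-F(a-\eta),\qquad W\eta=a-b-\eta.\tag{12}$$

Its solution has $PWP^\perp=\hat F^{-1}PFP^\perp$ and $P^\perp WP=-P^\perp FP\hat F^{-1}$. Hence $\Omega=\mathrm{Tr}\,\hat F^{-1}[\hat\ell,\hat F]$, where $\hat\ell=P\ell P$.

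For a polynomial $\psi$ one has $\mathrm{Tr}\,\psi'(\hat F)[\hat\ell,\hat F]=\mathrm{Tr}[\hat\ell,\psi(\hat F)]$. Cut this trace at site $2n$, translate the cut to the origin and let $n\to\infty$. The result is a formula of Helton–Howe type [16],

$$\mathrm{Tr}[\hat\ell,\psi(\hat F)]=\mathrm{Tr}\,\psi(F)[\ell,P]=-i\int\frac{dk}{2\pi}\sum_\pm\ell'_\pm\psi(F_\pm).$$

Now let $\psi'(x)$ approximate $1/x$ on $\pm[1/C,C]$. Additive constants drop out because $\ell_\pm$ are periodic, and Eq. (11) follows.

Finally, in both cases, let $A(z)$ be obtained from $A$ by $S_2\to e^{z\ell}S_2e^{-z\ell}$. Then

$$\frac{\det A(z)}{\det A}=\det\left[1+\tfrac12(1+W)(e^{z\ell}Se^{-z\ell}S-1)\right].\tag{13}$$

The last factor has rapidly decaying entries. By property 2, after conjugation with a polynomial weight the operator added to the identity is bounded in trace norm. These entire functions of $z$ are thus locally bounded. On the imaginary axis their logarithmic derivative tends to $\Omega$, by property 3. Vitali's theorem gives

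$$\det A(z)/\det A\to e^{\Omega z}\qquad(z\in\mathbb C).\tag{14}$$

The limit is non-zero, so the weighted operator in Eq. (13) has a bounded inverse. By the resolvent identity, $A(z)^{-1}$ is also polynomially bounded in $L$.

## IV. The correlation functions

Let $\mathcal O_k$ be the set of real $x$ that lie in an odd number of the intervals $|x-x_j|<v_kt_j$. In the ballistic limit,

$$\boxed{\ \ln|G_N|=\int_0^\pi\frac{dk}{2\pi}\,|\mathcal O_k|\ln f_k+o(L).\ }\tag{15}$$

This holds for every even $N$ in the ordered case. In the critical case it holds for $N=2$ and $\lim r/(t+s)<2$, a region which contains the light cone. For $N=2$ it is the exponent proposed in Ref. [5]:

$$\ln|G|=\int_0^\pi\frac{dk}\pi\,\ln f_k\,\min\big\{\max[v_k(t-s),r],\,v_k(t+s)\big\}+o(L).\tag{16}$$

In the stationary state the last entry of the minimum is omitted.

To prove this, let $\psi$ be a polynomial with $\psi(1)=0$, and compute $\mathrm{Tr}\,\psi(A^\dagger A)$ as a sum over unit cells $x$. Equation (8) with $t=0$ gives the limit of each term at fixed $x/L$: each $S_j$ is replaced by $\mathrm{sgn}(x-x_j+ut_j)$, and $A$ becomes a symbol $A(x,k)$. Cells with $|x|>CL$ contribute $o(1)$, by non-stationary phase. Dominated convergence yields

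$$\mathrm{Tr}\,\psi(A^\dagger A)=\int dx\int_{-\pi}^\pi\frac{dk}{2\pi}\,\mathrm{tr}\,\psi\big(A(x,k)^\dagger A(x,k)\big)+o(L).$$

Since $\|A^\dagger A-1\|_1\le CL$, this extends to every $\psi$ with $\psi(z)/(z-1)$ continuous. In the ordered case $\|A^{-1}\|\le C$, so we may take $\psi=\ln$. In the critical case we take $\psi(z)=\ln\max(z,\delta^2)$ and let $\delta\to0$, using Eq. (B6).

The value of $|\det A(x,k)|$ is $1$, $f_k$ or $|\det\Lambda(k)|$ when the product of the signs is negative on none, one or both of the branches $u=\pm v_k$. The second case occurs exactly for $x\in\mathcal O_k$. For the initial state $|\det\Lambda(k)|=1$, which gives Eq. (15). For $N=2$ the third case requires $|v_k|<r/(t+s)$, so it is not affected by the removal (6). In the stationary state $|\det\Lambda(k)|=f_k^2$, which gives the stated modification.

## V. The response function

Consider the ballistic limit or the stationary state. Let $r$ be fixed, in which case we set $v=0$, or let $r/(t-s)\to v\in(0,2\Gamma)$. The momenta in $(0,\pi)$ with $v_k>v$ form an interval $(k_-,k_+)$. We show that $\arg G\to-\Phi(v)$ modulo $\pi$, so that

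$$\boxed{\ \frac{R}{C_+}\to\tan\Phi(v),\qquad \Phi(v)=\mathcal L(f_{k_+})-\mathcal L(f_{k_-}),\ }\tag{17}$$

where

$$\mathcal L(f)=-\frac1\pi\int_0^f\frac{\ln x\,dx}{1-x^2}=\frac{\mathrm{Li}_2(f)-\mathrm{Li}_2(-f)-2\ln f\,\mathrm{artanh}f}{2\pi},\qquad \mathcal L(1)=\frac\pi8.$$

The limit does not depend on $s/t$. Whenever $\Phi\ne0$, $\ln|R|$ is also given by Eq. (16).

### A. Stationary states with $\|\Lambda\|<1$

Let $\Lambda$ be admissible, with $\Lambda_p=0$ and $\|\Lambda\|<1$. In this subsection $\pm f_k$ denote its eigenvalues. The state is $\rho\propto e^{-\gamma\kappa\gamma/4}$ with $\kappa=2\,\mathrm{artanh}\,\Lambda$.

Choose $\ell=\kappa$. The identity behind Eq. (4), applied on finite chains, gives

$$(-1)^r\det A(\tfrac12)=\lim\big[\mathrm{Tr}\,\rho^{1/2}\sigma_r^x(t)\rho^{1/2}\sigma^x_0(s)\big]^2\ge0.$$

In frame 2, $F=\Lambda^{\mathrm{sgn}(u-v)}$. Since $-\ln f\,d\kappa=2\pi\,d\mathcal L$, Eq. (11) becomes

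$$\Omega=2i\int_{-\pi}^\pi\mathrm{sgn}(v_k-v)\,d\mathcal L(f_k)=4i\Phi.$$

Equation (14) at $z=1/2$ now gives $G^2e^{2i\Phi}/|G|^2\to1$, as required.

### B. Rays with $v>0$

Call a mode *slow* if $|u|<v$. Since $\lim r/(t+s)<v$, Eq. (6) lets us assume that $\Lambda_p$ is supported on slow modes. The only points with $f_k=1$ have zero velocity. We can therefore write $\Lambda=\Lambda_0+B$, where $\Lambda_0$ is as in Sec. V A and $B$ is supported on slow modes. In particular $\Lambda_0$ has the correct values $f_{k_\pm}$. It remains to show that

$$Q=G^2/G_0^2=\det(1+B\mathcal G_0)$$

has vanishing argument, where the subscript $0$ refers to $\Lambda_0$.

Let $\varphi$ be a smooth even cutoff, supported on slow modes and equal to one near the support of $B$. Choose $\ell=(1-\varphi)\kappa_0$, and define $\mathcal G_0(z)$ and $Q(z)$ as we defined $A(z)$. The symbols $F$ and $F_0$ agree on the support of $\ell$. Equation (14) therefore gives

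$$Q(1)/Q\to1.\tag{18}$$

We next show that $Q(1)/Q^*\to1$. For $N=2$, the equation $\beta+\Lambda_0\alpha=y$ is equivalent to

$$\alpha=a_1-a_2,\qquad -b_1=\Lambda_0\alpha+a_2-y,\qquad b_2=\Lambda_0\alpha+a_1-y.\tag{19}$$

Exchanging the labels 1 and 2 gives the equations for $\alpha=\mathcal G_0^\dagger y$. Take a solution of the exchanged equations, with $y$ supported in momentum where $B$ is. Define

$$d=e^\ell,\qquad \nu=\Lambda_0^{-1}\left[1+\Lambda_0-(1-\Lambda_0)d\right],$$

$$a_1'=-a_1+\nu a_2,\qquad a_2'=da_2,\qquad b_1'=-b_1,\qquad b_2'=db_2+\nu b_1.$$

The symbol $\nu$ is smooth and vanishes where $\varphi=0$. On the support of $B$ we have $d=1$ and $\nu=2$. Substitution shows that the primed vectors satisfy Eq. (19), and that $\alpha'=\alpha$ on the support of $B$.

They also obey the constraints belonging to $A_0(1)$, in which $P_2$ is replaced by $dP_2d^{-1}$. The only errors come from $(1-P_1)\nu P_2$ and $P_2d^{-1}\nu(1-P_1)$. Both are $O(L^{-\infty})$ in trace norm, because $\nu$ is supported on slow modes (Appendix A).

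All the inverses involved are polynomially bounded. Hence $\mathcal G_0(1)$ and $\mathcal G_0^\dagger$, compressed to the support of $B$, differ by $O(L^{-\infty})$ in trace norm, and $Q(1)/Q^*\to1$.

With Eq. (18) this gives $Q^*/Q\to1$. The same holds uniformly along $\Lambda_0+\mu B$ for $0\le\mu\le1$. On this path $Q$ is continuous, does not vanish and starts at one. Thus $\arg Q\to0$, which proves Eq. (17) for $v>0$.

### C. Fixed distance

For fixed $r$, Appendix A shows that all the pairs can be removed, at the cost of a factor $1+o(1)$ in $G^2$. We may therefore take $\Lambda=\Lambda_d$. Section V A applies to $\lambda\Lambda_d$ for every $\lambda<1$, and we must justify the limit $\lambda\to1$.

Since $D^\dagger=S_2DS_2$,

$$(G^*/G)^2=\det[1+(S_2\Lambda S_2-\Lambda)\mathcal G].$$

For $\Lambda=\lambda\Lambda_d$, the difference $S_2\Lambda S_2-\Lambda$ is a fixed, rapidly decaying matrix in frame 2. By property 2 the determinant converges along every convergent sequence $\lambda_L\in[\frac12,1]$. The convergence is therefore uniform and the limit is continuous in $\lambda$. As $G\neq0$, the variation of $\arg G$ over $[\lambda,1]$ is small for $\lambda$ near one and all large $L$. This completes the proof of Eq. (17).

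## VI. Applications

### A. Critical chain

For $\Gamma=1$ one has $v_k=2\cos(k/2)$, so $k_-=0$ and $f_{k_-}=0$. Equation (17) becomes

$$\frac R{C_+}\to\tan\mathcal L\left(\frac{(1+\Gamma_0)\sqrt{1-v^2/4}}{\sqrt{(1+\Gamma_0)^2-\Gamma_0v^2}}\right),\qquad 0\le v<2.\tag{20}$$

At fixed distance the argument of $\mathcal L$ equals one. Together with Eq. (16), this gives

$$\frac R{C_+}\to\sqrt2-1,\qquad \ln|R|=-\frac{t-s}\tau+o(L),\qquad \frac1\tau=\frac{4\arctan b}{\pi b},\qquad b=\frac{2\sqrt{\Gamma_0}}{|1-\Gamma_0|},$$

for every $\Gamma_0\ne1$, ferromagnetic or paramagnetic. This proves the decay rate inferred numerically in Ref. [9]. The correlation function used there is half of ours, so its amplitude ratio is exactly $(1+\sqrt2)/2=1.207\ldots$. The reported value is $1.210(5)$.

In the stationary state, Eq. (14) with $\ell=h$ gives $G(t+z)/G(t)\to e^{-z/\tau}$ for complex $z$. Consequently the equilibrium relation $G(t-i\beta_{\rm eff})=G(t)^*$ holds asymptotically with $\beta_{\rm eff}=\pi\tau/4$. Matching the rate to Ref. [3] gives $\tau_0=\pi\tau/16$, so $\beta_{\rm eff}=4\tau_0$. This conformal relation thus survives for quenches of any depth, although the state is not thermal.

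On every ray with $v>0$ the ratio (20) is strictly below $\tan(\pi/8)$, and it tends to zero at the light cone. No choice of $\tau_0$ reproduces this. The conformal value returns only as $\Gamma_0\to1$.

Since $\mathcal L$ is strictly increasing, measuring $R/C_+$ along rays determines all the occupations $n_k$. Fluctuation-dissipation ratios in the stationary state were proposed for this purpose in Ref. [17]. Equation (20) applies already at finite $s/t$, when by Eq. (16) both $R$ and $C_+$ still differ from their stationary values by a factor exponential in $L$.

### B. Ordered phase

At fixed distance $k_-=0$ and $k_+=\pi$. There $f_k=1$, so $R/C_+\to0$.

For $0<v<2\Gamma$, the points $e^{ik_\pm}$ lie on one ray issuing from $1/\Gamma$, with $e^{ik_-}$ the nearer. By Eq. (1), $f_k$ is the cosine of the angle subtended at $e^{ik}$ by the segment from $1/\Gamma$ to $1/\Gamma_0$. For $\Gamma_0>0$ this angle decreases strictly along the ray, so $\Phi(v)>0$.

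The response is then of the same order as the correlation. Thus the exponent of Ref. [5] is exact, but its real prefactor cannot be exact on these rays. At low density $\Phi\simeq(n_{k_-}-n_{k_+})/\pi$, so the effect is small for shallow quenches. For $\Gamma_0=0$ the two angles coincide and $\Phi=0$.

## VII. Conclusions

We have determined the decay exponent and the phase of the two-time order-parameter correlator after lattice quenches of the Ising chain. The exponent counts the quasiparticle pairs that reach the insertions and depends on the waiting time. The phase, which fixes the response, depends only on the occupation of the modes travelling along the ray. At criticality this shows that the ratio predicted by the slab construction of Ref. [3] is exact at fixed distance, and supplies its replacement on all other rays.

We have not determined the sub-exponential part of $|G|$ or the rate of convergence in Eq. (17). Waiting times $s=o(t)$ and quenches ending in the paramagnetic phase are not covered. The proof uses the free-fermion structure of the chain.

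## Appendix A: Removing the pairs

Call an operator *negligible* if its trace norm is $O(L^{-\infty})$. Let $\varphi$ be a smooth symbol that annihilates all modes with velocity outside a closed interval $V$. By repeated integration by parts, $\varphi U_j$ displaces by $x_j-ut_j$ with $u\in V$. Beyond a distance $\varepsilon L$ from this set its entries decay faster than any power, for each $\varepsilon>0$.

If $\varphi$ commutes with $h$ and $V$ lies below $v$, it follows that $(1-P_1)\varphi P_2$ is negligible. Indeed, $U_1^\dagger U_2\varphi$ displaces to the right by a distance of order $L$.

Next, $P_1-P_2=(1-P_2)-(1-P_1)$. Up to a negligible operator, the range of $\varphi(P_1-P_2)$ therefore lies within $\varepsilon L$ of the convex hull of the displacements. Since $D=(P_1-P_2)S_1=-S_2(P_1-P_2)$, the same holds for the range of $\varphi D$ and for the sites on which $D\varphi^\dagger$ acts.

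**Fast pairs.** Let $B$ be a smooth multiple of $\Lambda_p$, supported in $|u|\ge u_0>\lim r/(t+s)$. Split it as $B_++B_-$, where $B_+$ maps right movers to left movers. Let $\varphi_-$ be a cutoff equal to one on the range of $B_+$, with slightly larger support.

The range of $B_+D$ lies to the left of $\max(-u_0s,\,r-u_0t)$, while $D\varphi_-$ acts to the right of approximately $u_0s$. These regions are separated by a distance of order $L$. Hence $DB_+D=(D\varphi_-)(B_+D)$ is negligible.

The two forms of $\mathcal G$ in Eq. (5), together with property 1, show that $B_+\mathcal G\varphi_-$ maps the right region to the left one, up to a negligible operator. Thus $\mathrm{Tr}\,B_+\mathcal G=O(L^{-\infty})$. The same argument applies to $B_-$.

It follows that $(B\mathcal G)^2$ is negligible and $\mathrm{Tr}\,B\mathcal G=O(L^{-\infty})$. Expanding $\ln\det(1+B\mathcal G)$ proves Eq. (6). Only the state without $B$ needs to be admissible.

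**Fixed distance.** After Eq. (6) has been applied with any $u_0>0$, the states $\Lambda_d+\mu\Lambda_p$ are admissible, and $\partial_\mu\ln G^2=\mathrm{Tr}\,\Lambda_p\mathcal G$. Split $\Lambda_p$ smoothly at $|u|\sim\delta=L^{-2/5}$.

The argument above still applies to the faster part. The separation is of order $\delta L$, and each integration by parts gains a factor $(\delta^2L)^{-1}=L^{-1/5}$.

Call the slower part $B$. It has norm $O(\delta)$, because $\Lambda_p$ vanishes at zero velocity. The range of $BD$ lies in an interval $I$ of length $O(\delta L)$. Let $\varphi$ be a cutoff of width $O(\delta)$ with $\varphi B=B$. Property 1 gives

$$|\mathrm{Tr}\,B\mathcal G|\le\|1_IB\|_2\,\|\varphi\mathcal G\varphi\|\,\|\varphi1_I\|_2+O(L^{-\infty})=O(\delta^3L)\to0,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Integrating over $\mu$ proves the claim used in Sec. V C.

## Appendix B: Critical chain

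Here $\Gamma=1$, $N=2$ and $\Lambda$ is admissible, so that $\|\Lambda\alpha\|\le C\|h\alpha\|$. Let $w=e^{iq}$ be the shift by one site. Then $h=2i(w^{-1}-w)=4\sin q$, $k=-2q$ and $u=-2\cos q$. Define

$$\mathcal N=\|h\alpha\|+\|\beta\|+\sum_j\big(|a_j(0)|+|b_j(-1)|\big).$$

All the $\|h\xi_j\|$ are at most $C\mathcal N$. By summing differences, the $n$-th components of $\xi_{j-1}$, $\xi_j$ and $\alpha$ in frame $j$ are at most $C(1+|n|)^{1/2}\mathcal N$. In frame 1 the columns of $D$ decay rapidly for $|n|>CL$. Using also Eq. (7), we find

$$\|\xi_0\|\le CL\mathcal N,\qquad \|h\alpha\|^2+\|\beta\|^2\le C\Big(\|y\|^2+\sum_j|a_j(0)b_j(-1)|\Big).\tag{B1}$$

**Limit problem.** When $\mathcal N$ is bounded, apply the argument of Sec. III to the bounded vectors $h\xi_j$. The extra terms $[h,S_j]\xi_{j-1}$ are supported on two sites of frame $j$ and vanish weakly in all other frames. The componentwise limits $a,b$ thus have $ha,hb\in\ell^2$ and obey Eq. (9) for almost every $q$.

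For a solution of the homogeneous equation (10), consider $-ha\bar b=hF|a|^2$. This function is non-negative, and it is integrable because it is at most $C(|ha|^2+|hb|^2)$. It is also an $H^1$ function of $w$ divided by the outer function $1-w^2$. By Smirnov's theorem [18], such a quotient with integrable boundary values belongs to $H^1$. Being real, it is constant:

$$hF|a|^2=-2i\,a(0)\overline{b(-1)}.\tag{B2}$$

So a homogeneous solution vanishes if $a(0)b(-1)=0$, and the homogeneous solutions span at most one dimension.

**Bilinear identity.** Let $p=(w+w^{-1})(1-\varphi)$. Here $\varphi$ is a smooth even function of $k$, equal to one on the support of $\Lambda_p$ and to zero near $k=0$. The operator $p$ is symmetric and commutes with $\Lambda$ and the $U_j$. Hence $\alpha^Tp\Lambda\alpha=0$, and telescoping as in Eq. (7) gives

$$a_1^Tp\,b_1+a_2^Tp\,b_2=\alpha^Tp\,y.\tag{B3}$$

Each term on the left passes to the limit, because $PpP^\perp$ decays rapidly. For a homogeneous limit solution, $a^Tpb=a(0)b(-1)$. Indeed, the part containing $\varphi$ is a convergent integral of $\varphi\cos q\,F(q)a(q)a(-q)$, which is odd in $q$.

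For large $L$ we deduce

$$\mathcal N^2\le C\big(\|y\|^2+|a_2(0)|^2+|\alpha^Tp\,y|\big).\tag{B4}$$

Suppose instead that $\mathcal N=1$ while the bracket tends to zero. By Eq. (B2) the limit in frame 2 vanishes. Equation (B3) then gives $a(0)b(-1)=0$ in frame 1, so that limit vanishes too. Equation (B1) now gives $\mathcal N\to0$, a contradiction.

**Invertibility.** By Eq. (19), $\ker A$ is isomorphic to the kernel of the antisymmetric operator

$$M=\begin{pmatrix}P_1\Lambda P_1&P_1(1-\Lambda)P_2\\-P_2(1+\Lambda)P_1&P_2\Lambda P_2\end{pmatrix}$$

on $\mathrm{ran}P_1\oplus\mathrm{ran}P_2$. For $P_1=P_2$ its entries commute and its formal determinant is one. Since $P_1-P_2$ is compact, $M$ is Fredholm for all $\Lambda$, $t$ and $s$. At $\Lambda=0$ and $t=s=0$ its kernel has dimension $2r$.

Hence $\dim\ker A$ is even. A non-zero kernel would contain a non-zero vector with $a_2(0)=0$, contradicting Eq. (B4). Thus $A$ is invertible.

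**Properties 1 and 2.** Every solution has $\alpha^T\beta=0$, so $\mathcal G^T=-\mathcal G$. For $y=(1-\Lambda)U_2\eta$ one also has $(\alpha+U_2\eta)^T(\beta-U_2\eta)=0$, which gives $W^T=-W$.

Let $e$ be the unit vector at site 0 of frame 2. The solution $\alpha_*$ with source $(1-\Lambda)e$ has $a_2(0)=1+W_{00}=1$. Equation (B4) gives $\mathcal N_*^2\le C(1+\mathcal N_*)$, so $\mathcal N_*\le C$. For any other solution, polarizing $\alpha^T\beta=0$ gives

$$a_2(0)=(\alpha_*+e)^Ty.$$

Insert this in Eq. (B4). The results are:

- $\mathcal N\le CL\|y\|$ for arbitrary $y$;
- $\mathcal N\le C\|y'\|$ for $y=hy'$;
- $\mathcal N\le C(1+|n|)^{1/2}$ when $y$ is the $n$-th unit vector of frame 2, or $\Lambda$ times that vector.

With Eq. (B1), these are the bounds in properties 1 and 2. By Eq. (B2), two subsequential limits of $W$, or of $U_2^\dagger\mathcal GU_2$, differ by a matrix of rank at most one. The difference is antisymmetric and therefore zero. This proves convergence.

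**Property 3.** For $v<2$ we have $F=\cot(q/2)\,g$, where $g$ is positive, even, and bounded above and below. Write $g=g_+(w)g_+(1/w)$ with $g_+$ outer. The factor $\cot(q/2)=-i(1+w)/(1-w)$ may be expanded in $w$ or in $1/w$. This gives two factorizations $F=F_+F_-$, with $F_\pm$ power series in $w^{\pm1}$.

For finitely supported $\eta$, let $\vartheta=-(P^\perp F_++PF_-^{-1})\eta$, a Laurent polynomial. Then $a=\eta+F_+^{-1}\vartheta$ and $b=-\eta-F_-\vartheta$ solve Eq. (12) with $ha,hb\in\ell^2$. The corresponding matrix is

$$F_+^{-1}PF_+-F_-PF_-^{-1}-F_+^{-1}PF_-^{-1}-F_-P^\perp F_+.\tag{B5}$$

Transposition turns this matrix for one factorization into minus the matrix for the other. Their average is antisymmetric and, by the rank argument above, equals $\lim W$.

Only the first two terms of Eq. (B5) contribute to the trace in Eq. (11). For $\ell=w^{-m}$ with $m>0$, summing the diagonal gives

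$$\sum_{l=1}^ml\,(F_+)_l(F_+^{-1})_{m-l}=m(\ln F)_m,$$

where subscripts denote Fourier coefficients. The second term gives the same expression for $m<0$. Both factorizations therefore yield $\Omega=\frac i{2\pi}\int\ln F\,\partial_q\ell\,dq$. The imaginary part of $\ln F$ is constant on each half circle and $\ell$ vanishes at $q=0,\pi$. Hence $\ln F$ can be replaced by $\ln|F|$, and with $k=-2q$ this is Eq. (11).

**Small singular values.** Let $\xi_0$ lie in the span of the right singular vectors of $A$ with singular values $s_i\le\delta$, and impose the two conditions $a_1(0)=a_2(0)=0$. Equation (B1) gives $\|h\alpha\|+\|\beta\|\le C\delta\|\xi_0\|$. For small $\delta$ this implies

$$\|1_{|h|\le4C\delta}\,D\xi_0\|\ge\tfrac12\|\xi_0\|.$$

The kernel of $P_1-P_2$ in $q$-space is bounded by $C\min(L,|e^{iq}-e^{iq'}|^{-1})$. Thus $\|1_{|h|\le4C\delta}D\|_2^2=O(\delta L)$, and there are at most $2+O(\delta L)$ such singular values. Since $s_i\ge1/(CL^2)$, integrating this count gives

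$$\sum_{s_i<\delta}\ln(\delta/s_i)\le C(\delta L+\ln L),\tag{B6}$$

which is the estimate used in Sec. IV.
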